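\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[$\eps$-neighborhoods of lattice self-similar dusts]{Volume of $\eps$-neighborhoods of lattice self-similar dusts in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lapidus conjectured that a self-similar fractal of lattice type is not Minkowski measurable. This is a theorem on the line. In three-dimensional space it has been known under the assumption that a localized tube function is piecewise polynomial.

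We prove the conjecture for every strongly separated self-similar set in $\R^3$ whose convex hull is a polytope. This includes all strongly separated sets with a finite rotation group. We also prove it for every totally disconnected sponge, with no separation assumption.

The proof compares the tube function with its \emph{continuous time} version, which is a pure power. The two differ at the critical radii where components of the $\eps$-neighborhood merge. The main step is to show that, for the sets considered, the second derivative of the tube function can jump only downwards, so that these singularities cannot cancel.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the following question: \emph{does the volume of the small neighborhoods of a self-similar set reveal that its contraction ratios are commensurable?} For a compact set $F\subset\R^d$, let $V_F(\eps)$ be the volume of its $\eps$-neighborhood. We call $V_F$ the \emph{tube function}. The set is \emph{Minkowski measurable} if $\eps^{D-d}V_F(\eps)$ has a positive finite limit as $\eps\to0$, for some $D$. A self-similar system is of \emph{lattice} type if its ratios are powers of one number.

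Lapidus \cite[Conjecture~3]{lapidus} conjectured that a self-similar fractal with the open set condition is Minkowski measurable exactly when it is nonlattice. The original range of dimensions was $d-1<D<d$; see \cite{gatzouras,kpw} for other values of $D$. Gatzouras \cite{gatzouras} proved that nonlattice sets are measurable, for every $d$. In the lattice case, renewal theory shows that $\eps^{D-d}V_F(\eps)$ is asymptotic to a periodic function of $\log\eps$. The difficulty is to show that this function is not constant.

On the line, this was completed by Kombrink and Winter \cite{kw}, after \cite{falconer,lvf}. For general $d$, the strongest result that we know of is due to Kombrink, Pearse and Winter \cite{kpw}, and extends \cite{deniz,lpw}. It assumes that the tube function, restricted to a generator of the complement, is piecewise polynomial. Freiberg and Lippold \cite{fl1,fl2} have recently treated explicit families of planar dusts without this assumption.\\

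An oscillating tube function also appears in the work of Marde\v si\'c, Resman, Rolin and \v Zupanovi\'c \cite{mrrz}. They embed a parabolic germ in a flow and, using its Fatou coordinate, replace the tube function of an orbit by an analytic \emph{continuous time} length. The true length differs from it by an oscillating remainder \cite[Theorem~B\,(iii)]{mrrz}. The remainder is created at the discrete critical radii where two intervals merge.

Borrowing their terminology, we can state an analogous comparison for the map $\eps\mapsto r\eps$, where $r$ is the base of the lattice. The continuous time volume is then a pure power, and a measurable set would have no remainder. So it suffices to find one critical radius whose singularity survives the summation over all scales. On the line, every singularity is a corner of the same sign, and this is the mechanism of \cite{kw}.

In space, a merger of two components produces in general only a finite downward jump of $V_F''$. The closing of a tunnel can produce an upward jump of the same order. Moreover, a fractal may have infinitely many critical radii, accumulating at the one under study. We show that for dusts these effects cannot cancel a merger. There are three main results.
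\smallskip

\textbf{1. Theorem A.} Let $A\subset\R^3$ be a uniformly disconnected compact set which lies, near each point touched by an empty ball, on one side of the tangent plane. Then $V_A''$ has no upward jumps, in an averaged sense. At a radius $\eps$ where two parts of $A$ first meet, it jumps down by at least $4\pi\eps$. No self-similarity is assumed.
\smallskip

\textbf{2. Theorem B.} A strongly separated self-similar set in $\R^3$ whose convex hull is a polytope is Minkowski measurable if and only if it is nonlattice. In the lattice case, the periodic function is not even twice differentiable. There is no restriction on the dimension of the set.
\smallskip

\textbf{3. Theorem C.} No totally disconnected sponge in $\R^3$ with more than one point is Minkowski measurable. Its pieces may touch or overlap.
\medskip

These results do not settle the whole conjecture in $\R^3$. They say nothing about connected sets, or about strongly separated sets whose convex hull has infinitely many extreme points. The proof of Theorem~A is specific to dimension three.\\

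\paragraph{\textbf{Organization of the paper}}
In Section~\ref{sec:main} we define the continuous time volume and the collision measure, and state the theorems. Section~\ref{sec:flat} discusses the two hypotheses of Theorem~A, and Section~\ref{sec:examples} gives examples. In Section~\ref{sec:finite} we compute the collision measure of a finite set. Theorems A, B and C are proved in Sections~\ref{sec:A}, \ref{sec:B} and \ref{sec:C}. Two technical proofs are left to the Appendix.

\section{Continuous time volume of $\eps$-neighborhoods and main results}\label{sec:main}

For a nonempty compact set $A\subset\R^3$, we write $d_A(x)=\dist(x,A)$ and $V_A(\eps)=\vol\{d_A\le\eps\}$. The set of points of $A$ nearest to $x$ is denoted by $\Pi_A(x)$.

\subsection{The continuous time volume}

Let $S_i(x)=r_iO_ix+t_i$, $1\le i\le N$, be similarities of $\R^3$, with $0<r_i<1$ and $O_i$ orthogonal. Let $F=\bigcup_iS_iF$ be their attractor. We always assume that $F$ has more than one point, so that it has no isolated points. The \emph{rotation group} is the group generated by the $O_i$. The system is \emph{strongly separated} if the sets $S_iF$ are pairwise disjoint. It is \emph{lattice} if $r_i=r^{k_i}$ for some $r\in(0,1)$ and positive integers $k_i$ with greatest common divisor $1$.

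Suppose that the system is strongly separated and lattice, and define $D$ by $\sum_ir_i^D=1$. For small $\eps$ we have $V_F(\eps)=\sum_ir_i^3V_F(\eps/r_i)$. Hence, for fixed $\eps>0$, the sequence $x_n=r^{n(D-3)}V_F(r^n\eps)$ eventually satisfies $x_n=\sum_ir_i^Dx_{n-k_i}$. By the discrete renewal theorem, the limit
\begin{equation}\label{eq:G}
G(\eps)=\lim_{n\to\infty}r^{n(D-3)}V_F(r^n\eps)
\end{equation}
exists and is positive. It satisfies $G(r\eps)=r^{3-D}G(\eps)$.

The map $\eps\mapsto r\eps$ embeds in the flow $\eps\mapsto r^s\eps$, with Fatou coordinate $\Psi(\eps)=\log\eps/\log r$. Thus $G(\eps)=\eps^{3-D}p(\Psi(\eps))$, where $p$ has period $1$.

\begin{defi}[The continuous time volume]
The \emph{continuous time volume} of the $\eps$-neighborhood of $F$ is
\[
G^c(\eps)=\int_0^1r^{s(D-3)}G(r^s\eps)\,ds=\eps^{3-D}\int_0^1p(s)\,ds.
\]
\end{defi}

If $F$ is Minkowski measurable, then $p$ is constant and $G=G^c$.

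\subsection{Theorem A}

The tube function need not be twice differentiable, so we replace its second derivative by a measure. It is convenient to use the variable $u=\eps^2$.

\begin{defi}[The collision measure]
The \emph{collision measure} of a compact set $A\subset\R^3$ is the distribution $m_A$ on $(0,\infty)$ given by
\begin{equation}\label{eq:m}
\langle m_A,\zeta\rangle=\int_{\R^3}\big(3\zeta(d_A^2)+2d_A^2\,\zeta'(d_A^2)\big)\,dx,\qquad\zeta\in C_c^\infty(0,\infty).
\end{equation}
Equivalently, $m_A=(3W-2uW')'$, where $W(u)=V_A(\sqrt u)$.
\end{defi}

It is a positive Radon measure, see Lemma~\ref{lem:density}. This is a form of Kneser's inequality \cite{kneser}. For $\eps>0$ we put
\begin{equation}\label{eq:J}
J_A(\eps)=\liminf_{\eta\downarrow0}\frac{m_A\big([\eps^2,\eps^2+\eta]\big)-m_A\big((\eps^2-\eta,\eps^2)\big)}{\eta}.
\end{equation}
If $V_A$ is $C^1$ and piecewise $C^2$ near $\eps$, then $2J_A(\eps)=V_A''(\eps-)-V_A''(\eps+)$.

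\begin{defi}\label{def:flat}
Let $A\subset\R^3$ be compact.

1. We call $A$ \emph{flat} if, whenever $x\notin A$ and $y\in\Pi_A(x)$, the inequality $(z-y)\cdot(y-x)\ge0$ holds for all $z\in A$ close enough to $y$.

2. We call $A$ \emph{uniformly disconnected} if there is $\gamma>0$ with the following property. For every $y\in A$ there are arbitrarily small $\rho>0$ and sets $P\subset A$ with $y\in P$, $\diam P\le\rho$ and $\dist(P,A\setminus P)\ge\gamma\rho$.
\end{defi}

\begin{thmA}
Let $A\subset\R^3$ be compact, flat and uniformly disconnected. Then:

$(i)$ $J_A(\eps)\ge0$ for every $\eps>0$.

$(ii)$ If $A$ is the union of two nonempty compact sets at distance $2\eps>0$ from each other, then $J_A(\eps)\ge2\pi\eps$.
\end{thmA}

For the first derivative of the tube function of a general compact set, see \cite{rw} and the references there.

\subsection{Theorem B}

\begin{thmB}
Let $F\subset\R^3$ be the attractor of a strongly separated self-similar system. Assume that $\conv F$ is a polytope; this holds in particular if the rotation group is finite. Then:

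$(i)$ $F$ is Minkowski measurable if and only if the system is nonlattice.

$(ii)$ In the lattice case, the remainder $G-G^c$ is continuous, but there is a point where it is not twice differentiable. In particular, the Fourier coefficients of $p$ satisfy $\sum_kk^2|\widehat p(k)|=\infty$.
\end{thmB}

The ``if'' part of $(i)$ is Gatzouras' theorem \cite{gatzouras}: the attractor of a nonlattice system with the open set condition is Minkowski measurable.

\subsection{Theorem C}

By a \emph{sponge} we mean the attractor of a system
\[
S_i(x)=\frac{O_ix+z_i}{b},\qquad O_i\in O(3,\Z),\quad z_i\in\Z^3,
\]
where $b\ge2$ is an integer. The usual Sierpi\'nski sponges correspond to $O_i=\mathrm{id}$ and $z_i\in\{0,\dots,b-1\}^3$. We impose no separation condition.

\begin{thmC}
A totally disconnected sponge in $\R^3$ with more than one point is not Minkowski measurable.
\end{thmC}

\section{Flat sets and uniformly disconnected sets}\label{sec:flat}

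\begin{prop}\label{prop:flat}
If the convex hull of a self-similar set $F$ is a polytope, then every finite union of similar copies of $F$ is flat.
\end{prop}

\noindent The proof is in the Appendix. The next lemma is of a classical kind, compare \cite{sw}.

\begin{lem}\label{lem:group}
If the rotation group $\mathcal G$ is finite, then $\conv F$ is a polytope.
\end{lem}

\begin{proof}
Fix a unit vector $e$. For each $e'\in\mathcal Ge$, choose an index $i(e')$ such that the maximum of $z\mapsto z\cdot e'$ on $F$ is attained in $S_{i(e')}F$. Put $e_0=e$, $i_n=i(e_n)$ and $e_{n+1}=O_{i_n}^{-1}e_n$. By induction, the maximum of $z\cdot e$ on $F$ is attained in $S_{i_0}\cdots S_{i_n}F$ for every $n$. It is therefore attained at the point with address $i_0i_1\ldots$. This address is eventually periodic, with preperiod and period at most $\#\mathcal G$. There are finitely many such addresses, so a finite subset of $F$ has the same support function as $F$.
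\end{proof}

\begin{lem}\label{lem:null}
Let $A$ be uniformly disconnected, $\nu$ a unit vector, and $X\subset A$ a compact set such that
\begin{equation}\label{eq:graph}
|(x'-x)\cdot\nu|\ge\tfrac12|x'-x|,\qquad x,x'\in X.
\end{equation}
Then $X\cdot\nu\subset\R$ has measure zero. In particular, $A$ meets every plane in a set of zero area.
\end{lem}

\begin{proof}
Let $y\in X$, and take $P$ and $\rho$ as in Definition~\ref{def:flat}. Let $s$ be the maximum of $x\cdot\nu$ on $X\cap P$. By \eqref{eq:graph}, the points of $X\setminus P$ project at distance at least $\gamma\rho/2$ from $s$. So the interval $(s,s+\gamma\rho/2)$ misses $X\cdot\nu$, while $|s-y\cdot\nu|\le\rho$. Hence $X\cdot\nu$ has no density point. Applying this to the intersections of $A$ with lines, and using Fubini's theorem, we get the last statement.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[A merger]
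Let $A$ consist of two points at distance $2a$. For $\eps>a$, the two balls overlap in a lens of volume $\frac{2\pi}{3}(2\eps+a)(\eps-a)^2$. So $V_A''$ jumps by $-4\pi a$ at $a$, and $J_A(a)=2\pi a$. The constant in Theorem~A\,$(ii)$ is thus optimal.
\end{example}

\begin{example}[A tunnel]
Let $Y$ be the vertex set of an acute planar triangle with circumradius $R$, and let $A=Y\times[0,1]$. This set is flat, but not uniformly disconnected. Its tube function is the sum of the planar and the spatial tube functions of $Y$. The second summand is $C^2$ near $R$. The planar neighborhood has a hole of area asymptotic to $c(R-\eps)^2$, with $c>0$, which closes at $\eps=R$. Hence $V_A''$ jumps upwards at $R$, and $J_A(R)<0$.
\end{example}

\begin{example}[Arbitrary rotations]
Let $r=1/20$ and $Q=[0,1]^3$. Take the eight homotheties of ratio $r$ which fix the vertices of $Q$. Add $512$ similarities of ratio $r$, with arbitrary orthogonal parts, which send the center of $Q$ to the points of $\{3r,5r,\dots,17r\}^3$. The $520$ images of $Q$ are disjoint and lie in $Q$, so the system is strongly separated and $\conv F=Q$. The dimension $D=\log520/\log20$ lies in Lapidus' range $(2,3)$. By Theorem~B, the set $F$ is not Minkowski measurable for any choice of the orthogonal parts, even when they generate a dense subgroup of $O(3)$.
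\end{example}

\section{The collision measure of a finite set}\label{sec:finite}

Let $B\subset\R^3$ be finite, and consider its Voronoi diagram. No general position is assumed.

A \emph{facet} $f$ is a two-dimensional face of the diagram. It is a convex polygon, possibly unbounded, in the bisecting plane of two points $y,y'\in B$. Put $a_f=|y-y'|/2$. For $u>a_f^2$, consider the circle in this plane with center $(y+y')/2$ and radius $\sqrt{u-a_f^2}$. Let $\alpha_f(u)\in[0,2\pi]$ be the angular measure of its part in $f$. For $u\le a_f^2$, put $\alpha_f(u)=0$.

\begin{lem}\label{lem:density}
The measure $m_B$ is the image of $\sum_f2a_f\,\mathcal H^2|_f$ under $d_B^2$, and has density $\sum_fa_f\alpha_f(u)$. For every compact $A$, the distribution $m_A$ is a positive Radon measure, and $m_{A_n}\to m_A$ vaguely if $A_n\to A$ in the Hausdorff metric.
\end{lem}

\begin{proof}
The function $\varphi=(|x|^2-d_B^2)/2$ is piecewise affine, with gradient $y$ on the cell of $y$. So $\Delta\varphi=\sum_f2a_f\,\mathcal H^2|_f$. Since $|\nabla d_B^2|^2=4d_B^2$ almost everywhere, integration by parts shows that $\int\zeta(d_B^2)\,d(\Delta\varphi)$ equals the right-hand side of \eqref{eq:m}. Polar coordinates on each facet give the density. Finally, \eqref{eq:m} is continuous in $A$, and a limit of positive distributions is positive.
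\end{proof}

If $x$ is an interior point of an edge of the diagram, then $\conv\Pi_B(x)$ is a polygon inscribed in a circle, and is orthogonal to the edge. Its sides correspond to the facets containing the edge. We fix a triangulation of each such polygon by diagonals.

A \emph{corner} is a pair $(x,T)$, where $x$ is an interior point of an edge and $T$ is one of the triangles of its polygon. We write $|T|$ for the area of $T$, $R$ for its circumradius, and $\beta_1,\beta_2,\beta_3$ for its angles. We put
\[
a_i=R\sin\beta_i,\qquad h_i=R\cos\beta_i,\qquad u=d_B(x)^2,\qquad t=\sqrt{u-R^2}.
\]
Thus the $a_i$ are the half-sides of $T$, and $t$ is the distance from $x$ to the plane of $T$. Along an edge, $|du|=2t\,d\mathcal H^1$. Let $\Theta_B$ be the measure $|T|\,d\mathcal H^1(x)$ on the set of corners. It is a version of the second Hessian measure of $\varphi$, see \cite{ch}, but we only use its definition.

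Fix $a_*>0$. For $u>a_*^2$, put
\begin{equation}\label{eq:S}
\psi_*(u)=\sum_{f:\,a_f\le a_*}a_f\alpha_f(u),\qquad S(x,T)=\sum_{i:\,a_i\le a_*}\frac{a_ih_i}{u-a_i^2}.
\end{equation}

\begin{lem}\label{lem:variation}
The function $\psi_*$ is absolutely continuous on every compact interval $I\subset(a_*^2,\infty)$, and
\[
\int_I(\psi_*')^-\,du\le\int_{\{u\in I\}}S^+\,d\Theta_B/|T|.
\]
\end{lem}

\begin{proof}
Consider a circle of radius $\varrho=\sqrt{u-a_f^2}$ in the plane of $f$, as above. Suppose that it crosses a side of $f$. Let $h$ be the distance from its center to the line of that side, counted positively if the center lies on the same side of the line as $f$. The crossing contributes
\[
-\frac{h}{2\varrho^2\sqrt{\varrho^2-h^2}}
\]
to $\alpha_f'(u)$. This expression is locally integrable, and $\alpha_f$ is continuous for $\varrho>0$. So $\alpha_f$ is absolutely continuous on $I$.

The side of $f$ is an edge of the diagram, and $[y,y']$ is a side of a triangle $T$ of its polygon. Let $\beta_i$ be the angle of $T$ at the opposite vertex $z$. The midpoint of $[y,y']$ is nearer to $y$ than to $z$ exactly when $\beta_i$ is acute. Hence $h=h_i$ and $\varrho^2-h^2=t^2$.

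A diagonal of the triangulation belongs to two triangles whose opposite angles are supplementary. Its two terms in \eqref{eq:S} therefore cancel. Consequently, for all but finitely many $u\in I$,
\[
\psi_*'(u)=-\sum_{(x,T):\ d_B(x)^2=u}\frac{S(x,T)}{2t}.
\]
We conclude by integrating and using $|du|=2t\,d\mathcal H^1$.
\end{proof}

The three terms of $S$ nearly cancel for small or thin triangles. The following identity gives both the size and the sign of their sum.

\begin{lem}\label{lem:identity}
Put $k=t^2/u$. If $u>a_i^2$ for $i=1,2,3$, then
\[
\sum_{i=1}^3\frac{a_ih_i}{u-a_i^2}=|T|\;\frac{(1-k)^2\cos\beta_1\cos\beta_2\cos\beta_3+k(1+k)}{2u\prod_{i=1}^3(1-a_i^2/u)}.
\]
\end{lem}

\noindent The proof is in the Appendix.

We need two elementary inequalities. Let $K$ be compact, $y\in\conv\Pi_K(x)$ and $y'\in\conv\Pi_K(x')$. Then
\begin{equation}\label{eq:semi}
2(y-x)\cdot(x'-x)\le|x'-x|^2+d_K(x)^2-d_K(x')^2.
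\end{equation}
Indeed, for $y\in\Pi_K(x)$ this says that $d_K(x')\le|x'-y|$, and the inequality is affine in $y$. Adding the symmetric inequality, we get
\begin{equation}\label{eq:mono}
(y'-y)\cdot(x'-x)\ge0.
\end{equation}
The next lemma interprets $\Theta_B$ as a volume in two ways. The first is Minty's parametrization \cite{minty}. The second uses pyramids as in Edelsbrunner's decomposition of a union of balls \cite{edels}.

\begin{lem}\label{lem:volumes}\

$(i)$ For every Borel set $E$ of corners,
\[
\Theta_B(E)=\vol\{x+y:\ (x,T)\in E,\ y\in T\}.
\]

$(ii)$ For $\theta>0$ and a compact interval $I\subset(0,u_1]$,
\[
\Theta_B\{u\in I,\ t\ge\theta\}\le\frac{3\,|I|}{2\theta^2}\,V_B(2\sqrt{u_1}).
\]
\end{lem}

\begin{proof}
$(i)$ Each edge is orthogonal to its triangles, so it suffices to see that the prisms do not overlap. If $x+y=x'+y'$, then \eqref{eq:mono} gives $x=x'$. Two triangles with the same $x$ meet only along their boundaries.

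$(ii)$ Fix $u\in I$, and consider the pyramids $\conv(\{x\}\cup T)$ over the corners with $d_B(x)^2=u$. Suppose that
\[
w=x+s(y-x)=x'+s'(y'-x'),\qquad y\in T,\ y'\in T',\ s,s'\in[0,1).
\]
By \eqref{eq:semi}, we have $(w-x)\cdot(x'-x)\le\frac s2|x'-x|^2$ and $(w-x')\cdot(x-x')\le\frac{s'}2|x'-x|^2$. Adding these gives $x=x'$. Hence the pyramids have disjoint interiors. They lie within distance $2\sqrt u$ of $B$, so $\sum|T|\,t\le3V_B(2\sqrt{u_1})$. Finally,
\[
\Theta_B\{u\in I,\ t\ge\theta\}=\int_I\sum_{t\ge\theta}\frac{|T|}{2t}\,du\le\frac1{2\theta^2}\int_I\sum|T|\,t\,du.\qedhere
\]
\end{proof}

\section{Proof of Theorem~A}\label{sec:A}

Fix $\eps>0$ and put $u_0=\eps^2$. Let $A_n\subset A$ be finite sets converging to $A$ in the Hausdorff metric. We write $d_n$, $\Pi_n$, $m_n$, $\Theta_n$ for the objects attached to $A_n$. In case $(ii)$, we choose the $A_n$ to contain a pair of points realizing the distance between the two parts of $A$.

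We first state and prove Lemmas~\ref{lem:gap}--\ref{lem:critical}.

\begin{lem}\label{lem:gap}
There are $c\in(0,u_0/2)$ and $n_0$ with the following property. If $n\ge n_0$, $d_n(x)^2\le u_0+c$ and $y,y'\in\Pi_n(x)$, then $a=|y-y'|/2$ satisfies
\[
a^2\le u_0-c\qquad\text{or}\qquad a^2\ge u_0.
\]
\end{lem}

\begin{proof}
Otherwise there are $n_j\to\infty$, points $x_j$ and $y_j,y_j'\in\Pi_{n_j}(x_j)$ such that $|y_j-y_j'|<2\eps$, $|y_j-y_j'|\to2\eps$ and $d_{n_j}(x_j)\to\eps$. Pass to limits $x,y,y'$. Then $y,y'\in\Pi_A(x)$, and $y=x+\eps e$, $y'=x-\eps e$ for a unit vector $e$. By flatness, $(y_j-y)\cdot e\ge0$ and $(y_j'-y')\cdot e\le0$ for large $j$. So $(y_j-y_j')\cdot e\ge2\eps$, a contradiction.
\end{proof}

From now on $n\ge n_0$, and we take $a_*=\sqrt{u_0-c}$ in \eqref{eq:S}. A facet, or a side of a triangle, is called \emph{short} if $a\le a_*$, and \emph{long} if $a\ge\eps$. At levels $u\le u_0+c$, these are the only two possibilities.

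\begin{lem}\label{lem:sign}
There are $C_1>0$ and $\theta_0\in(0,\sqrt c/2)$, independent of $n$, such that the following holds for $0<\theta\le\theta_0$ and every corner of $A_n$ with $|u-u_0|\le\theta^2$.

$(i)$ $|S|\le C_1|T|$.

$(ii)$ If $S>0$ and $t<\theta$, then $\dist(x,T)\le\theta$.
\end{lem}

\begin{proof}
For a short side, $u-a_i^2\ge3c/4$. Also $R^2\le u\le2u_0$.

\emph{All sides are short.} Then $(i)$ follows from Lemma~\ref{lem:identity}. If $t<\theta$, then $R^2=u-t^2\ge u_0-c/2$. Therefore
\[
\cos^2\beta_i=\frac{R^2-a_i^2}{R^2}\ge\frac{c}{4u_0},\qquad k\le\frac{2\theta^2}{u_0}.
\]
If $T$ is obtuse and $\theta_0$ is small enough, Lemma~\ref{lem:identity} gives $S<0$. So $S>0$ forces $T$ to be acute. Then $T$ contains its circumcenter, and $\dist(x,T)=t<\theta$.

\emph{Some side is long.} Order the sides so that $a_1\le a_2\le a_3$; then $a_3\ge\eps$. The distance from $x$ to the midpoint of the longest side is $\sqrt{u-a_3^2}\le\theta$, which proves $(ii)$. Next, $\sin\beta_3=a_3/R\ge1/2$ and $a_2\ge a_3/2$. Hence
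\[
|T|=2a_1a_2\sin\beta_3\ge\eps a_1/2.
\]
If the second side is long, then $|S|$ is at most a constant times $a_1$. If it is short, then $a_1\ge a_3-a_2\ge\eps-a_*$, so $|T|$ is bounded below while $S$ is bounded. In both cases $(i)$ follows.
\end{proof}

It remains to control the corners in Lemma~\ref{lem:sign}\,$(ii)$. They accumulate on the compact set $\mathcal K$ of quadruples $q=(x,y_1,y_2,y_3)$ such that
\[
d_A(x)=\eps,\qquad y_1,y_2,y_3\in\Pi_A(x),\qquad x\in\conv\{y_1,y_2,y_3\}.
\]

\begin{lem}\label{lem:rigid}
Let $q^0\in\mathcal K$. Write $x^0=\sum_i\lambda_iy_i^0$ as a convex combination, and put $e_i=(y_i^0-x^0)/\eps$. If $q\in\mathcal K$ is close enough to $q^0$ and $\lambda_i>0$, then
\[
y_i=x+\eps e_i\qquad\text{and}\qquad(x-x^0)\cdot e_i=0.
\]
\end{lem}

\begin{proof}
By flatness, $(y_i-y_i^0)\cdot e_i\ge0$. Hence
\[
\eps=|y_i-x|\ge(y_i-x)\cdot e_i\ge\eps-(x-x^0)\cdot e_i.
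\]
Multiply by $\lambda_i$ and sum. Since $\sum_i\lambda_ie_i=0$, both inequalities are equalities whenever $\lambda_i>0$.
\end{proof}

\begin{lem}\label{lem:critical}
Put
\[
\omega(\theta)=\limsup_{n\to\infty}\ \Theta_n\big\{|u-u_0|\le\theta^2,\ \dist(x,T)\le\theta\big\}.
\]
Then $\omega(\theta)\to0$ as $\theta\to0$.
\end{lem}

\begin{proof}
Suppose not. Then there are $\theta_j\to0$ and $n_j\to\infty$ for which the measures of these sets stay bounded away from $0$. Let $\mu_j$ be the restriction of $\Theta_{n_j}$ to the $j$-th set. We order the vertices of each triangle and regard $\mu_j$ as a measure on $(\R^3)^4$. The supports lie in a bounded set, and the masses are bounded by Lemma~\ref{lem:volumes}\,$(i)$. So a subsequence converges weakly to a nonzero measure $\mu$, which is carried by $\mathcal K$. We show that $\mu=0$.
\smallskip

\emph{1. Degenerate triangles.} Let $\mathcal K_0\subset\mathcal K$ be the compact set where two of the $y_i$ coincide. For $q\in\mathcal K_0$, the triangle is a diameter of the sphere of radius $\eps$ about $x$. Put
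\[
Z=\{x+y:\ q\in\mathcal K_0,\ y\in\conv\{y_1,y_2,y_3\}\}.
\]
Fix $q^0\in\mathcal K_0$, with diameter in the direction $e$. We apply Lemma~\ref{lem:rigid} with weights $1/2$ on its endpoints. For $q\in\mathcal K_0$ near $q^0$, the diameter is again parallel to $e$, and
\[
x\in(A-\eps e)\cap(x^0+e^\perp).
\]
This planar set has zero area by Lemma~\ref{lem:null}. Since $x+y\in2x+\R e$, these quadruples contribute a null set to $Z$. By compactness, $\vol Z=0$.

Let $\mathcal O$ be a small open neighborhood of $\mathcal K_0$. By Lemma~\ref{lem:volumes}\,$(i)$, every $\mu_j(\mathcal O)$ is at most the volume of a small neighborhood of the compact set $Z$. Since $\mu(\mathcal O)\le\liminf\mu_j(\mathcal O)$, we get $\mu(\mathcal K_0)=0$.
\smallskip

\emph{2. Nondegenerate triangles.} Let $q^0\in\mathcal K\setminus\mathcal K_0$. The points $y_i^0$ are distinct and lie on a sphere, so they span a plane. Let $\nu$ be its unit normal, and let $\mathcal O$ be the open ball of small radius $\rho$ about $q^0$.

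Take two quadruples $q,q'\in\overline{\mathcal O}$ whose points $y_i$, $y_i'$ are nearest to $x$, $x'$ in one and the same compact set. By \eqref{eq:mono}, $(y_l'-y_i)\cdot(x'-x)\ge0$ for all $i,l$. Hence
\[
|(y_l^0-y_i^0)\cdot(x'-x)|\le2\rho\,|x'-x|\qquad\text{for all }i,l.
\]
For small $\rho$, this implies $|(x'-x)\cdot\nu|\ge\frac12|x'-x|$.

Let $X_j$ be the set of points $x$ of the corners in $\mathcal O$ counted by $\mu_j$. Let $X$ be the compact set of points $x$ of the quadruples in $\mathcal K\cap\overline{\mathcal O}$. We have just shown that each of these sets satisfies \eqref{eq:graph}. The triangles at a given $x$ have total area at most $2\pi u_0$. Therefore
\[
\mu_j(\mathcal O)\le2\pi u_0\,\mathcal H^1(X_j)\le4\pi u_0\,\mathcal H^1(X_j\cdot\nu).
\]
Every neighborhood of $X$ contains $X_j$ for large $j$. So $\mu(\mathcal O)\le4\pi u_0\,\mathcal H^1(X\cdot\nu)$.

For small $\rho$, Lemma~\ref{lem:rigid} shows that a translate of $X$ lies in $A$. By Lemma~\ref{lem:null}, $X\cdot\nu$ is null. Thus $\mu$ vanishes near every point of $\mathcal K\setminus\mathcal K_0$, and $\mu=0$.
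\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $\theta\le\theta_0$, $0<\eta\le\theta^2$ and $I=[u_0-\eta,u_0+\eta]$. By Lemmas~\ref{lem:variation}, \ref{lem:sign} and \ref{lem:volumes}\,$(ii)$, the function $\psi_*$ of $A_n$ satisfies
\begin{equation}\label{eq:neg}
\limsup_{n\to\infty}\int_I(\psi_*')^-\,du\le C_2\Big(\frac{\eta}{\theta^2}+\omega(\theta)\Big),
\end{equation}
with $C_2$ independent of $\theta$ and $\eta$.

The long facets do not meet $\{d_n^2<u_0\}$. Let $L_n\ge0$ be their contribution to $m_n([u_0,u_0+\eta])$. By Lemmas~\ref{lem:density} and \ref{lem:gap},
\begin{align*}
m_n([u_0,u_0+\eta])-m_n((u_0-\eta,u_0))&=L_n+\int_0^\eta\big(\psi_*(u_0+s)-\psi_*(u_0+s-\eta)\big)\,ds\\
&\ge L_n-\eta\int_I(\psi_*')^-\,du.
\end{align*}
Under vague convergence, the mass of a compact interval is upper semicontinuous, and that of a relatively compact open interval is lower semicontinuous. So, by \eqref{eq:neg},
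\begin{equation}\label{eq:final}
\frac{m_A([u_0,u_0+\eta])-m_A((u_0-\eta,u_0))}{\eta}\ge\liminf_{n\to\infty}\frac{L_n}{\eta}-C_2\Big(\frac{\eta}{\theta^2}+\omega(\theta)\Big).
\end{equation}
Let $\eta\to0$ and then $\theta\to0$. By Lemma~\ref{lem:critical}, this proves $(i)$.

For $(ii)$, let $A_n=A_n'\cup A_n''$ be the splitting induced by that of $A$. Let $y'\in A_n'$ and $y''\in A_n''$ satisfy $|y'-y''|=2\eps$. Take $\xi\perp y''-y'$ with $|\xi|^2\le\eta$; note that $|\xi|<\eps$. The function $d_{A_n'}-d_{A_n''}$ changes sign on the segment from $y'+\xi$ to $y''+\xi$. At a point $x$ of this segment where it vanishes,
\[
u_0\le d_n(x)^2\le\min\big(|x-y'|^2,|x-y''|^2\big)\le u_0+\eta.
\]
For almost every $\xi$, such a point lies on a facet between a point of $A_n'$ and a point of $A_n''$. This facet is long. Projecting along $y''-y'$, we see that the long facets have area at least $\pi\eta$ in $\{u_0\le d_n^2\le u_0+\eta\}$. Hence $L_n\ge2\pi\eps\eta$, and \eqref{eq:final} gives $(ii)$.
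\end{proof}

\section{Proof of Theorem~B}\label{sec:B}

Theorems B and C both follow from Proposition~\ref{prop:cluster} below.

\begin{defi}
A self-similar set $F$ has \emph{finite cluster type with ratio $r\in(0,1)$} if there are sets $F_1=F,F_2,\dots,F_q$ such that:
\begin{itemize}
\item each $F_i$ is a finite union of similar copies of $F$;
\item each $F_i$ is a disjoint union of finitely many sets, each congruent to some $rF_l$.
\end{itemize}
\end{defi}

\begin{prop}\label{prop:cluster}
Let $F\subset\R^3$ have finite cluster type with ratio $r$, and let $\conv F$ be a polytope. Suppose that, for some $D\in\R$, the limit \eqref{eq:G} exists in $(0,\infty)$ for every $\eps>0$. Then $G$ is continuous near $0$, and is not twice differentiable on any interval $(0,\delta')$. In particular, $F$ is not Minkowski measurable.
\end{prop}

\begin{proof}
Let $M_{il}$ be the number of parts of type $rF_l$ in the decomposition of $F_i$. Choose $\delta>0$ so that two different parts of one decomposition are always at distance at least $2\delta$.

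Iterating the decompositions $n$ times, we split $F_i$ into parts of diameter at most $r^n\max_l\diam F_l$, at mutual distances at least $2\delta r^n$. So every $F_i$ is uniformly disconnected. It is flat by Proposition~\ref{prop:flat}. Moreover, for $\eps<\delta$,
\[
r^{n(D-3)}V_F(r^n\eps)=\sum_lr^{nD}(M^n)_{1l}\,V_{F_l}(\eps).
\]
The coefficients $r^{nD}(M^n)_{1l}$ are nonnegative. They are bounded, because the left-hand side converges. Passing to a subsequence, we obtain
\begin{equation}\label{eq:comb}
G=\sum_lc_lV_{F_l}\quad\text{on }(0,\delta),\qquad c_l\ge0.
\end{equation}
Thus $G$ is continuous there, and $c_{l_0}>0$ for some $l_0$.

Let $\delta'\le\delta$. Since $F_{l_0}$ has no isolated points, it contains distinct points $y,y'$ with $|y-y'|<2\delta'$. A small enough part $P$ containing $y$ misses $y'$. So $\dist(P,F_{l_0}\setminus P)=2\eps_0$ for some $\eps_0\in(0,\delta')$.

Suppose that $G$ is twice differentiable on $(0,\delta')$, and put $W(u)=G(\sqrt u)$. By \eqref{eq:comb}, the function $3W-2uW'$ is a distribution function of the measure $\sum_lc_lm_{F_l}$ near $\eps_0^2$. It is differentiable. So the quotient in \eqref{eq:J}, formed with this measure at $\eps_0$, tends to $0$. On the other hand, by Theorem~A its lower limit is at least
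\[
\sum_lc_lJ_{F_l}(\eps_0)\ge2\pi\eps_0\,c_{l_0}>0.
\]
This is a contradiction.

Finally, if $F$ were Minkowski measurable, then for the corresponding $D$ the limit $G$ would be a positive multiple of $\eps^{3-D}$, which is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The assertion on finite rotation groups is Lemma~\ref{lem:group}. Strong separation implies the open set condition, so the nonlattice case is given by \cite{gatzouras}.

In the lattice case, consider the sets $r^jF$, $0\le j<\max_ik_i$. For $j\ge1$ we have $r^jF=r(r^{j-1}F)$. The set $F$ is the disjoint union of the sets $S_iF$, which are congruent to $r(r^{k_i-1}F)$. So $F$ has finite cluster type, and Proposition~\ref{prop:cluster} applies. This proves $(i)$.

It also proves the first part of $(ii)$, since $G^c$ is smooth and $G(r\eps)=r^{3-D}G(\eps)$. If $\sum_kk^2|\widehat p(k)|$ were finite, then the continuous function $p$, and hence $G$, would be of class $C^2$.
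\end{proof}

\section{Proof of Theorem~C}\label{sec:C}

Let $F$ be a totally disconnected sponge with $\Delta=\diam F>0$. Its convex hull is a polytope, by Lemma~\ref{lem:group}. By Proposition~\ref{prop:cluster}, it suffices to show that $F$ has finite cluster type with ratio $1/b$. For Sierpi\'nski sponges, a decomposition of this kind goes back to Xi and Xiong \cite{xx}. We give a proof in our setting.

A \emph{cell} is a set $OF+z$, with $O\in O(3,\Z)$ and $z\in\Z^3$. The set $b^nF$ is the union of the cells $b^nS_{i_1}\cdots S_{i_n}F$. Join two of these cells if they intersect. We call the union of the cells in a connected component of this graph a \emph{cluster of level $n$}.

\begin{lem}\label{lem:clusters}
The diameters of the clusters are bounded, uniformly in the level.
\end{lem}

\begin{proof}
Otherwise, for every $k$, some cluster has diameter greater than $b^k\Delta$. Its level $n$ exceeds $k$. Adding cells one at a time, we find in it a connected family of cells whose union has diameter between $b^k\Delta$ and $2b^k\Delta$.

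Dividing by $b^k$, we get a compact set $Y_k\subset b^{n-k}F$ with diameter between $\Delta$ and $2\Delta$. Any two points of $Y_k$ are joined by a chain in $Y_k$ with steps at most $b^{-k}\Delta$. After integer translations, all the $Y_k$ lie in one ball. They then lie in the union $U$ of the finitely many cells which meet this ball.

A Hausdorff limit of a subsequence of the $Y_k$ is a connected subset of $U$ of diameter at least $\Delta$. But a finite union of totally disconnected compact sets is totally disconnected, by the sum theorem in dimension zero \cite{hw}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~C]
By Lemma~\ref{lem:clusters}, there are only finitely many clusters up to integer translation. The only cluster of level $0$ is $F$. If $C$ is a cluster of level $n$, then $bC$ is a disjoint union of clusters of level $n+1$. Hence a system of representatives of the clusters shows that $F$ has finite cluster type with ratio $1/b$.
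\end{proof}

\section{Appendix}\label{sec:appendix}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
A nearest point in a finite union is a nearest point in each member which contains it. So it suffices to show that $F$ is flat.

Let $P=\conv F$, $x\notin F$ and $y\in\Pi_F(x)$. Put $e=(y-x)/|y-x|$ and $H(z)=(z-y)\cdot e$. For $z\in F$, the inequality $|z-x|\ge|y-x|$ reads
\[
H(z)\ge-\frac{|z-y|^2}{2|y-x|}.
\]
Fix an address $i_1i_2\ldots$ of $y$. Put $P_n=S_{i_1}\cdots S_{i_n}P$ and $\rho_n=r_{i_1}\cdots r_{i_n}$. These polytopes are nested, contain $y$, and have their vertices in $F$. Hence
\[
\min_{P_n}H=-g_n\rho_n,\qquad0\le g_n\to0.
\]
We claim that $g_n=0$ for large $n$.

For $\theta>0$, let $E_n(\theta)$ be the affine hull of the vertices $v$ of $P_n$ with $H(v)\le\theta\rho_n$. It contains a vertex where $H$ is minimal on $P_n$. For an affine subspace $E$, let $\sigma(E)$ be the length of the projection of $e$ on the direction space of $E$. We use three facts.
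\smallskip

(a) There is $\kappa\in(0,1)$ such that $E_{n+1}(\theta)\subset E_n\big((\theta+g_n)/\kappa\big)$. Indeed, write each of the finitely many vertices of the $S_iP$ as a convex combination of vertices of $P$, and let $\kappa$ be smaller than all the nonzero weights. If a vertex of $P_{n+1}$ has height at most $\theta\rho_n$, then each vertex of $P_n$ occurring in its combination has height at most $(\theta+g_n)\rho_n/\kappa$.

(b) There is $C$ such that $\sigma(E_n(\theta))\le C(\theta+g_n)$. This holds because $P$ has only finitely many affinely independent sets of vertices.

(c) Every vertex of $P_n$ lying in $E_n(\theta)$ has height at most $\sigma(E_n(\theta))\rho_n\diam P$. This holds because $E_n(\theta)$ contains a vertex of nonpositive height.
\smallskip

Let $j=\min_{\theta>0}\limsup_n\dim E_n(\theta)$, attained at $\theta_1$, and put $\theta_2=\kappa\theta_1/2$. Choose $n_1$ such that $\dim E_n(\theta_1)\le j$ and $g_n\le\theta_2$ for all $n\ge n_1$.

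Take $\theta<\theta_2$ so small that $2C\theta\diam P\le\theta_2$. By the choice of $j$, there are arbitrarily large $n\ge n_1$ with $\dim E_n(\theta)=j$ and $g_n\le\theta$. For such an $n$, put $E=E_n(\theta)$. Then $\sigma(E)\le2C\theta$ by (b). We show by descending induction that
\begin{equation}\label{eq:desc}
E_k(\theta_2)=E_k(\theta_1)=E,\qquad n_1\le k\le n.
\end{equation}
For $k=n$, this follows by comparing dimensions. Suppose that it holds for $k+1$. By (a), $E\subset E_k(\theta_1)$, and equality follows by comparing dimensions. By (c), the vertices spanning $E_k(\theta_1)$ then have height at most $\theta_2\rho_k$. So $E_k(\theta_2)=E$.

By \eqref{eq:desc}, $E=E_{n_1}(\theta_1)$ depends neither on $\theta$ nor on $n$. Hence $\sigma(E)=0$, and $E_k(\theta_1)=E$ for all $k\ge n_1$. So $H$ is constant on $E$, and its value there is $-g_k\rho_k$ for every $k\ge n_1$. This constant must be $0$, which proves the claim.

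Thus every address of $y$ has a prefix whose piece lies in $\{H\ge0\}$. The set of addresses of $y$ is compact, so finitely many such cylinders cover it. The remaining addresses code a compact subset of $F$ which does not contain $y$. Hence $H\ge0$ on a neighborhood of $y$ in $F$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
By continuity, we may assume that $T$ has no right angle. Put $\tau_i=\tan\beta_i$ and $\chi=\prod_i\cos\beta_i$. Since $R^2=(1-k)u$, we have
\[
\frac{a_ih_i}{u-a_i^2}=\frac{(1-k)\tau_i}{1+k\tau_i^2},\qquad(1+k\tau_i^2)\cos^2\beta_i=1-\frac{a_i^2}{u}.
\]
Let $s_1,s_2,s_3$ be the elementary symmetric functions of the $\tau_i$. The relation $\beta_1+\beta_2+\beta_3=\pi$ gives $s_1=s_3$ and $s_2=1+1/\chi$. Therefore
\[
\sum_i\frac{\tau_i}{1+k\tau_i^2}=\frac{s_1+k(s_1s_2-3s_3)+k^2s_2s_3}{\prod_i(1+k\tau_i^2)}=\frac{s_3\big((1-k)^2+k(1+k)/\chi\big)}{\prod_i(1+k\tau_i^2)}.
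\]
Multiply the numerator and the denominator by $\chi^2$. The identity follows from $s_3\chi=\prod_i\sin\beta_i$ and $|T|=2u(1-k)\prod_i\sin\beta_i$.
\end{proof}

\end{document}
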